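\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\title[Optimal eigenvalues on a metric graph]{Short proofs of the resistance formula and Weyl's law for optimal eigenvalues on a metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naderi and Nicolussi studied the smallest possible $k$-th eigenvalue of a metric graph Laplacian weighted by a probability measure. For $k=1$ they expressed it by the resistance diameter and found all minimizing measures, and for $k\to\infty$ they obtained a Weyl law.

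We give short, self-contained proofs of both theorems. The first one, minimizers included, is read off from one chain of inequalities. The second one follows by cutting the edges into suitable intervals, without Sturm oscillation theory or approximation of measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact metric graph of total length $L$, carrying a unit mass distributed according to a measure $\mu$. Its vibrations are described by the equation
\begin{equation}\label{eq:intro}
	\Delta f=\lambda f\mu,
\end{equation}
where $\Delta\ge 0$ is the distributional Laplacian. One may ask how small the $k$-th eigenvalue becomes as $\mu$ varies.

For a string with fixed ends, the classical answer is $4k^2/L$. It is attained by equal masses at the midpoints of $k$ equal segments, see~\cite{krein} and the introduction of~\cite{banks}. For integrable densities on a graph with one fixed point, Solomyak proved the lower bound $k^2/L$~\cite{solomyak}. On discrete graphs, Lenz, Schmidt and Stollmann identified the infimum of the spectral gap over probability measures as four divided by the resistance diameter~\cite[Theorem~3.6]{lss}.

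Naderi and Nicolussi~\cite{nn} realized~\eqref{eq:intro} by a self-adjoint operator $H_\mu$ for every $\mu$ in the set $\cN$ of Borel probability measures on $G$, and introduced the \emph{optimal eigenvalues}
\[
	\lambda_k^{\min}(G):=\inf_{\mu\in\cN}\lambda_k(H_\mu).
\]
(The infimum is attained. We do not need this, but prove it in Remark~\ref{rmk:existence}.) The purpose of this note is to reprove the two main results of~\cite{nn}. Our arguments use only basic Hilbert space theory and the Arzel\`a--Ascoli theorem. The literature is cited for attribution only.

\subsection*{The first optimal eigenvalue}
By~\cite[Theorem~5.9]{nn},
\[
	\lambda_1^{\min}(G)=\frac{4}{\diam_r(G)},
\]
where $r$ is the resistance metric, and the minimizers are exactly the measures $(\delta_x+\delta_y)/2$ with $r(x,y)=\diam_r(G)$. The proof in~\cite{nn} obtains a minimizer from a spectral continuity theorem, replaces it by a two-point measure with matching moments, and optimizes the two weights. A separate argument by contradiction then determines the support of the original minimizer.

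For the lower bound we follow instead the scheme of~\cite{lss}, also used in~\cite[Theorem~3.9]{np}: the variance of an eigenfunction is controlled by its oscillation, and the oscillation by the resistance. Those papers obtain the first estimate by separating positive and negative parts. We center the function at the midpoint of its range, as in the usual proof of Popoviciu's variance inequality~\cite{popoviciu}. Our additional observation is that the same line determines the minimizers. In the case of equality, the eigenfunction is the potential of a current between two points, and~\eqref{eq:intro} can simply be solved for $\mu$.

\subsection*{The higher optimal eigenvalues}
The Weyl law~\cite[Theorem~7.4]{nn} states that
\[
	\lambda_k^{\min}(G)\sim\frac{4k^2}{L},\qquad k\to\infty.
\]
It is derived in~\cite{nn} from the exact solution on a path, by two interlacing steps and a density argument. The solution on a path rests in turn on a Sturm oscillation theorem for general measures and on an analysis of optimal Dirichlet eigenvalues.

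All of this can be omitted. Instead of locating the zeros of an eigenfunction, we prescribe the zeros of a linear combination of eigenfunctions. We place them at the vertices and at the quantiles of the measure $\mu+dx/L$. Atoms cause no trouble, since the function vanishes at the cuts. The ingredients have precedents. Partitions which balance mass against length go back to Birman and Solomyak~\cite{bs}, and are combined with prescribed zeros on graphs in~\cite{solomyak}. The sum of mass and length appears, for nodal intervals, in the proof of~\cite[Theorem~7.1]{nn}. The estimate on a single interval is the one behind Lyapunov's inequality, and our upper bound uses the extremal string described above.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} recalls the definitions of $H_\mu$ and $r$. The two theorems are proved in Sections~\ref{sec:first} and~\ref{sec:weyl}, which are independent of each other.

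\section{Preliminaries}\label{sec:prelim}

\subsection{Metric graphs and their Laplacians}
Throughout, $G=(V,E,\ell)$ is a finite connected metric graph with total length $L>0$ and path metric $\varrho$. Loops and multiple edges are allowed. The space $H^1(G)$ consists of the continuous real functions which are $H^1$ on each edge, and it is dense in $C(G)$. We write $q(f,g)=\int_G f'g'\,dx$ and $q(f)=q(f,f)$, and denote the norm of $L^2(G,\mu)$ by $\|\cdot\|_\mu$. Integration along a shortest path gives
\begin{equation}\label{eq:holder}
	|f(x)-f(y)|^2\le\varrho(x,y)\,q(f),
	\qquad\text{and hence}\qquad
	\|f\|_\infty\le\|f\|_\mu+\sqrt{Lq(f)},
\end{equation}
for all $f\in H^1(G)$ and $\mu\in\cN$. So $q(f)+\|f\|_\mu^2$ defines an equivalent Hilbert norm on $H^1(G)$, whose bounded sets are precompact in $C(G)$.

Let $K_\mu\subset H^1(G)$ be the subspace of functions vanishing on $\supp\mu$. Its orthogonal complement
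\[
	H^1(G,\mu)=\{f\in H^1(G)\mid q(f,g)=0\text{ for all }g\in K_\mu\}
\]
embeds compactly and densely into $L^2(G,\mu)$. As in~\cite{nn}, $H_\mu$ is the self-adjoint operator in $L^2(G,\mu)$ associated with the form $q$ on $H^1(G,\mu)$. Its spectrum is discrete, and its kernel consists of the constants. The eigenvalues are listed with multiplicity as $0=\lambda_0(H_\mu)<\lambda_1(H_\mu)\le\cdots$, where $\lambda_k(H_\mu)=\infty$ if $k\ge\dim L^2(G,\mu)$.

We only need two facts about $H_\mu$.
\begin{itemize}
	\item[(E)] A non-zero $f\in H^1(G)$ is an eigenfunction for $\lambda$ if and only if
	\[
		q(f,g)=\lambda\int_G fg\,d\mu\qquad\text{for all }g\in H^1(G).
	\]
	\item[(M)] For $0\le C<\infty$, we have $\lambda_k(H_\mu)\le C$ if and only if $q(f)\le C\|f\|_\mu^2$ holds on some $(k+1)$-dimensional subspace $F\subset H^1(G)$.
\end{itemize}
With $H^1(G,\mu)$ in place of $H^1(G)$, these are the definition of $H_\mu$ and the min-max principle. To pass to $H^1(G)$, note that the identity in (E) for $g\in K_\mu$ just says that $f\in H^1(G,\mu)$. In (M), the projection onto $H^1(G,\mu)$ preserves $\|\cdot\|_\mu$ and does not increase $q$. It is injective on $F$, because a function in $F\cap K_\mu$ has a zero and has energy zero.

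\subsection{The resistance metric}
For $x,y\in G$, the Riesz representation theorem provides a unique $j_{x,y}\in H^1(G)$ with $j_{x,y}(y)=0$ and
\begin{equation}\label{eq:dipole}
	q(j_{x,y},g)=g(x)-g(y)\qquad\text{for all }g\in H^1(G).
\end{equation}
The \emph{resistance} is $r(x,y):=j_{x,y}(x)=q(j_{x,y})$, which is positive for $x\ne y$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
	|f(x)-f(y)|^2\le r(x,y)\,q(f),\qquad f\in H^1(G).
\end{equation}
For $x\neq y$, equality holds exactly when $f$ is a multiple of $j_{x,y}$ plus a constant.

In particular, $\sqrt{r(x,y)}$ is the norm of the functional $\delta_x-\delta_y$ with respect to $\sqrt q$. Thus $\sqrt r$ satisfies the triangle inequality, and $r\le\varrho$ by~\eqref{eq:holder}. It follows that $r$ is continuous, so $\diam_r(G):=\max r$ exists. On a tree, $j_{x,y}$ has slope one along the path from $y$ to $x$ and is locally constant elsewhere, so that $r=\varrho$.

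\section{The first optimal eigenvalue}\label{sec:first}

For $x\ne y$ in $G$, put $\mu_{x,y}:=(\delta_x+\delta_y)/2$.

\begin{thm}[{\cite[Theorem~5.9]{nn}}]\label{thm:first}
	Every metric graph $G$ satisfies
	\[
		\lambda_1^{\min}(G)=\frac{4}{\diam_r(G)}.
	\]
	A measure $\mu\in\cN$ attains this value if and only if $\mu=\mu_{x,y}$ with $r(x,y)=\diam_r(G)$. For a tree, the value equals $4/\diam_\varrho(G)$.
\end{thm}

\begin{proof}
	Write $D=\diam_r(G)$. Suppose first that $r(x,y)=D$. The function $u=j_{x,y}-D/2$ takes the values $D/2$ at $x$ and $-D/2$ at $y$. By~\eqref{eq:dipole},
	\[
		q(u,g)=g(x)-g(y)=\frac4D\int_G ug\,d\mu_{x,y}\qquad\text{for all }g\in H^1(G).
	\]
	So $4/D$ is a positive eigenvalue by (E), and $\lambda_1(H_{\mu_{x,y}})\le 4/D$.

	Now take any $\mu\in\cN$ with $\lambda:=\lambda_1(H_\mu)<\infty$, and an eigenfunction $f$ for $\lambda$ with $\|f\|_\mu=1$. Then $\int_G f\,d\mu=0$ and $q(f)=\lambda>0$. Let $f$ attain its maximum at $x$ and its minimum at $y\ne x$, and set $c=(f(x)+f(y))/2$. Using~\eqref{eq:CS}, we get
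	\begin{equation}\label{eq:chain}
		1\le 1+c^2=\int_G(f-c)^2\,d\mu\le\frac{(f(x)-f(y))^2}{4}\le\frac{r(x,y)\,\lambda}{4}\le\frac{D\lambda}{4}.
	\end{equation}
	Hence $\lambda\ge 4/D$, which proves the formula and the ``if'' part.

	If $\lambda=4/D$, then all four inequalities in~\eqref{eq:chain} are equalities. The first two give $c=0$ and $|f|=1$ $\mu$-almost everywhere. The last two give $f=tj_{x,y}+\mathrm{const}$ for some real $t$, and $r(x,y)=D$. Comparing (E) with~\eqref{eq:dipole}, we obtain the identity of signed measures
	\[
		\lambda f\mu=t(\delta_x-\delta_y).
	\]
	Taking total variation measures yields $\lambda\mu=|t|(\delta_x+\delta_y)$. As $\mu(G)=1$, this means $\mu=\mu_{x,y}$. Finally, the statement on trees holds because $r=\varrho$ there.
\end{proof}

\section{Weyl's law}\label{sec:weyl}

Let $N^{\min}(\lambda)$ be the number of integers $k\ge0$ with $\lambda_k^{\min}(G)\le\lambda$. We prove the Weyl law with an explicit remainder.

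\begin{thm}[cf.\ {\cite[Theorem~7.4]{nn}}]\label{thm:weyl}
	For every metric graph $G$ and all $k\ge\#V$,
	\begin{equation}\label{eq:twosided}
		\frac{4(k+1-\#V)^2}{L}\le\lambda_k^{\min}(G)\le\frac{4(k+1)(k+\#E)}{L}.
	\end{equation}
	In particular, $\lambda_k^{\min}(G)\sim 4k^2/L$ as $k\to\infty$, and $N^{\min}(\lambda)\sim\sqrt{L\lambda}/2$ as $\lambda\to\infty$.
\end{thm}

The zeros to be prescribed are supplied by the next lemma.

\begin{lem}\label{lem:cuts}
	Let $\mu\in\cN$, $n\in\N$ and $\nu=\mu+dx/L$. There is a set $Z\supset V$ of at most $\#V+n-1$ points such that $\nu(I)\le 2/n$ for each of the open intervals $I$ forming $G\setminus Z$.
\end{lem}

\begin{proof}
	Put $s=2/n$. Identify the interior of an edge $e$ with $(0,\ell(e))$, and define the integer $m_e\ge0$ by $m_es<\nu((0,\ell(e)))\le(m_e+1)s$. For $i=1,\dots,m_e$, cut $e$ at the first point $z_i$ with $\nu((0,z_i])\ge is$. Then
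	\[
		\nu((0,z_i))\le is\le\nu((0,z_i]),
	\]
	so each open interval left on $e$ has $\nu$-measure at most $s$. Since $s\sum_e m_e<\nu(G)=2$, fewer than $n$ cuts are made in total. Let $Z$ consist of these and the vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
	For the lower bound, let $\mu\in\cN$ with $\lambda:=\lambda_k(H_\mu)<\infty$. Lemma~\ref{lem:cuts} with $n=k+1-\#V$ gives a set $Z$ of at most $k$ points. By (M) and a dimension count, there is a non-zero $f\in H^1(G)$ which vanishes on $Z$ and satisfies $q(f)\le\lambda\|f\|_\mu^2$.

	Consider a component $I$ of $G\setminus Z$, of length $|I|$. Since $f$ vanishes at both ends, $2\sup_I|f|\le\int_I|f'|\,dx$. Moreover, $4\mu(I)|I|/L\le\nu(I)^2\le 4/n^2$. By the Cauchy--Schwarz inequality,
	\[
		\int_I f^2\,d\mu\le\frac{\mu(I)\,|I|}{4}\int_I|f'|^2\,dx\le\frac{L}{4n^2}\int_I|f'|^2\,dx.
	\]
	The set $Z$ contributes nothing to $\|f\|_\mu^2$, so summation over $I$ gives
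	\[
		q(f)\le\lambda\|f\|_\mu^2\le\frac{\lambda L}{4n^2}\,q(f).
	\]
	As $f$ is not constant, $q(f)>0$, and therefore $\lambda\ge 4n^2/L$.

	For the upper bound, let $k\ge0$ and $h=L/(k+\#E)$. An edge $e$ contains $\lfloor\ell(e)/h\rfloor>\ell(e)/h-1$ disjoint open intervals of length $h$. Altogether there are more than $L/h-\#E=k$ of them. Choose $k+1$, and let $\mu$ give mass $1/(k+1)$ to each of their midpoints. Let $\varphi_0,\dots,\varphi_k$ be the symmetric tent functions of height one over these intervals, extended by zero. For $f=\sum_i c_i\varphi_i$ we have
	\[
		q(f)=\frac4h\sum_i c_i^2=\frac{4(k+1)}{h}\,\|f\|_\mu^2,
	\]
	so $\lambda_k(H_\mu)\le 4(k+1)/h$ by (M). This proves~\eqref{eq:twosided}.

	The asymptotics of $\lambda_k^{\min}(G)$ are now immediate. Those of $N=N^{\min}(\lambda)$ follow from $\lambda_{N-1}^{\min}(G)\le\lambda<\lambda_N^{\min}(G)$.
\end{proof}

\begin{rmk}
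	Unless $G$ is a tree, we have $\#V\le\#E$, and both bounds in~\eqref{eq:twosided} are at least as good as those of~\cite[Lemma~7.3]{nn}. For trees, they are weaker by at most a shift of $k$ by one.
\end{rmk}

\begin{rmk}\label{rmk:existence}
	In~\cite{nn}, $\lambda_k^{\min}(G)$ is defined as a minimum. For completeness, we show that our infimum is attained, using the compactness argument from the proof of~\cite[Theorem~4.1]{nn}. The infimum is finite by the upper bound above. Take a minimizing sequence $(\mu_m)$ with weak-$\ast$ limit $\mu\in\cN$, and orthonormal eigenfunctions $f_m^0,\dots,f_m^k$ for the lowest $k+1$ eigenvalues of $H_{\mu_m}$. By~\eqref{eq:holder}, along a subsequence these converge uniformly and weakly in $H^1(G)$. The limits are orthonormal in $L^2(G,\mu)$. By weak lower semicontinuity, $q(f)\le\lambda_k^{\min}(G)\|f\|_\mu^2$ on their span. Thus $\mu$ is a minimizer by (M).
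\end{rmk}

\end{document}
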